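\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}\setlist{nosep}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\lk}{Link}

\title{Quasiisometric embeddings of two-dimensional right-angled Artin groups: a short proof of flat rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a triangle-free graph with no star components. Bader, Bensaid, and Petyt showed that a quasiisometric embedding of $A_\Gamma$ in a finite-dimensional CAT(0) cube complex of asymptotic rank two takes each 2--flat Hausdorff-close to a 2--flat. We give a short proof that uses plane topology and the basic properties of median and CAT(0) spaces, and needs no structure theory for quasiflats. It also bounds the Hausdorff distance independently of the flat and of $\Gamma$.
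\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The \emph{right-angled Artin group} $A_\Gamma$ of a simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. Its Cayley graph is the 1--skeleton of a CAT(0) cube complex $X_\Gamma$, which has dimension at most two when $\Gamma$ is triangle-free. Much of what is known about the large-scale geometry of these groups comes from following their flats under coarse maps.

\subsection*{Flats and quasiflats}

A top-dimensional quasiflat in a CAT(0) cube complex need not be close to a flat, but it is close to a finite union of orthants. This is a theorem of Huang \cite{Hua17}, which has been extended to coarser settings in \cite{BHS21,Bow19}. For quasiisometries one can often say more. In particular, Bestvina--Kleiner--Sageev showed that quasiisometries between two-dimensional right-angled Artin groups coarsely preserve 2--flats \cite{BKS08}.

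Their argument needs a quasiinverse, and the conclusion can fail for quasiisometric embeddings, even of $F_2\times\Z$ \cite[\S2]{Bow16}. Bader--Bensaid--Petyt proved that it survives when no component of $\Gamma$ is a \emph{star}, that is, a connected graph all of whose edges share a vertex \cite[Thm~A]{BBP26b}. They deduce this from the branching theorems of \cite{BBP26a}. Those in turn build on the quasiflats theorems, on Bowditch's description of top-rank bilipschitz flats in median spaces \cite{Bow18}, and on a result from geometric measure theory.

\subsection*{Main result}

We prove the theorem of Bader--Bensaid--Petyt without any of these inputs, in the following form. The graph may be infinite, and the codomain need not be locally finite.

\begin{mthm}\label{thm:main}
Let $Y$ be a finite-dimensional CAT(0) cube complex of asymptotic rank two, and let $q\ge1$. There is a constant $D=D(q,Y)$ with the following property. Suppose that $\Gamma$ is a triangle-free graph none of whose components is a star, and that $f\colon X_\Gamma\to Y$ is a $q$--quasiisometric embedding. Then each 2--flat $F\subseteq X_\Gamma$ has image within Hausdorff distance $D$ of a 2--flat of $Y$.
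\end{mthm}

The statement in \cite{BBP26b} is that the distance is finite. A uniform bound for flats that branch in both directions appears in \cite{BBP26a}. Our argument is two-dimensional, and we do not reprove the higher-rank results of those papers.

\subsection*{Strategy}

In an asymptotic cone of $Y$, consider a bilipschitz plane with a half-plane attached along each horizontal and each vertical line. We never describe this plane locally. Instead, we pull back walls of the cone, whose frontiers are trees, to get curves in the plane. If the plane is not embedded as a product, then there are uncountably many disjoint such curves that are neither horizontal nor vertical. Two of them must have almost the same endpoints, so their images nearly bound a thin convex rectangle. One winding number argument shows that this rectangle lies in the plane. A second, applied to the half-planes, shows that its sides are horizontal or vertical after all.

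To return from the cone, we lift large rectangles to Euclidean rectangles in $Y$. These approximate $f(F)$ with sublinear error. A doubling argument improves the error to a constant, and a limit of the rectangles gives the flat.

Several of the ideas have precedents. The plan of straightening branching lines in a cone comes from \cite{BBP26a}, and the last paragraph of the proof of Lemma~\ref{lem:straight} is a planar form of a separation argument there. Lemma~\ref{lem:raag} is essentially the case analysis of \cite[\S8]{BBP26b}. Branching half-planes were used to constrain medians in \cite{Hae16,MP24}, and the fact that frontiers of walls have lower rank is from \cite{Bow13}. Lemma~\ref{lem:gate}(3) is an elementary relative of the homological arguments of \cite{KL97,Bow18}. The passage from flats in cones to actual flats goes back to \cite{KL97}, and iterations over scales like ours appear in \cite{KL20}. Dilworth's theorem is used as in \cite{BCGNW09}, and projecting from an ultrapower is a known substitute for properness; compare \cite{CL10}.

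\subsection*{Outline of the article}

\begin{itemize}
\item Section~\ref{sec:prelims} lists the standard facts that we use and draws three consequences.
\item Section~\ref{sec:planes} contains the main argument, about planes in asymptotic cones.
\item In Section~\ref{sec:raags} we apply it to the flats of $X_\Gamma$.
\item Section~\ref{sec:return} passes back to $Y$ and proves Theorem~\ref{thm:main}.
\end{itemize}

\section{Preliminaries}\label{sec:prelims}

Fix $Y$ as in Theorem~\ref{thm:main}. It carries the $\ell^1$ metric $d$ and the complete CAT(0) metric $d_2$, which are bilipschitz equivalent. Flats are taken with respect to $d_2$. Other notions refer to $d$ unless we say otherwise, and likewise in $X_\Gamma$.

Fix a nonprincipal ultrafilter $\omega$. An \emph{asymptotic cone} of $Y$ is an ultralimit $M=\lim_\omega(Y,d/\lambda_n,o_n)$, where $\lambda_n\to\infty$ and the basepoints $o_n$ are arbitrary. It inherits both metrics, and $(M,d_2)$ is a complete CAT(0) space. By the definition of asymptotic rank \cite{Wen11},
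\begin{equation}\label{eq:rank}
\text{no asymptotic cone of $Y$ contains a bilipschitz copy of $[0,1]^3$.}\tag{$*$}
\end{equation}

A line or segment in a product of two intervals is \emph{axial} if it is horizontal or vertical. A \emph{box} is a product of two nondegenerate compact intervals in $\R^2$. From plane topology we use winding numbers, invariance of domain, and the following classical fact \cite[Thm~V.14.3]{New51}.

\begin{enumerate}[label=(T)]
\item If a closed subset of $\R^2$ separates two points, then so does one of its components.
\end{enumerate}

\subsection{CAT(0) spaces}

We need the sandwich lemma, in the following form \cite[II.2.5, II.2.11, II.2.12]{BH99}.

\begin{enumerate}[label=(S)]
\item Let $E$ be a flat and $C$ a closed convex set in a complete CAT(0) space. If the distance to $C$ is bounded on $E$, then it is a constant $t$, and the inclusion of $E=E\times\{0\}$ extends to an isometric embedding of $E\times[0,t]$ that sends $E\times\{t\}$ into $C$.
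\end{enumerate}

\subsection{Median spaces}

Both $Y$ and its asymptotic cones are complete, geodesic, median metric spaces. Thus, writing $I(x,y)=\{z:d(x,z)+d(z,y)=d(x,y)\}$, the three intervals between points $x,y,z$ meet in a single point $\mu(x,y,z)$. The median of a cone is the limit of the median of $Y$.

A set is \emph{convex} if it contains the interval between any two of its points. A \emph{wall} is a partition of the space into two nonempty convex sets, its \emph{halfspaces}. A wall \emph{cuts} a set if both halfspaces meet it. Two walls \emph{cross} if each cuts both halfspaces of the other.

A \emph{square} is a cyclically ordered quadruple $(a,b,b',a')$ in which each point lies in the interval between its two neighbours. It is \emph{nondegenerate} if the points are distinct, for which it suffices that $a\ne b$ and $a\ne a'$. The following facts can be found in \cite{Rol98,CDH10,Bow13,Bow22}.

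\begin{enumerate}[label=(M\arabic*)]
\item Intervals are convex, as are closures of convex sets. The median is 1--Lipschitz in each variable, and $\mu(x,y,z)$ lies in every halfspace that contains two of $x,y,z$.
\item Disjoint nonempty convex sets are separated by a wall. Hence $(a,b,b',a')$ is a square exactly when each wall cutting it splits it as $\{a,b\}|\{a',b'\}$ or $\{a,a'\}|\{b,b'\}$. A nondegenerate square is cut by two crossing walls.
\item Each nonempty closed convex set $C$ has a 1--Lipschitz \emph{gate map} $\pi$ onto it, with $\pi(x)\in I(x,c)$ for all $c\in C$. In particular, a wall that cuts $C$ never separates $x$ from $\pi(x)$.
\item If $(a,b,b',a')$ is a square, then $z\mapsto(\mu(a,b,z),\mu(a,a',z))$ is an isometry from $I(a,b')$ to the $\ell^1$ product $I(a,b)\times I(a,a')$. For a square of vertices of $Y$, these intervals are $d_2$--convex subcomplexes and the map is a cubical isomorphism.
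\item A convex set that contains no nondegenerate square is an $\R$--tree. Its connected subsets are then convex.
\item If three walls cross pairwise, then there is a median-preserving embedding of $\{0,1\}^3$.
\end{enumerate}

\begin{lemma}\label{lem:square}
Given points $x,y,x',y'$ of a median space, set
\[
a=\mu(x,y,x'),\qquad b=\mu(x,y,y'),\qquad a'=\mu(x',y',a),\qquad b'=\mu(x',y',b).
\]
Then $(a,b,b',a')$ is a square, with $a,b\in I(x,y)$ and $a',b'\in I(x',y')$. Both $d(a,x)$ and $d(a',x')$ are at most $d(x,x')$, and both $d(b,y)$ and $d(b',y')$ are at most $d(y,y')$. If $(x,y,y',x')$ is already a square, then it equals $(a,b,b',a')$.
\end{lemma}

\begin{proof}
If a wall separates $x$ from $y$ and $x'$ from $y'$, then $a,a'$ are on the side of $x'$ and $b,b'$ are on the side of $y'$. No other wall separates $a$ from $b$, and hence no other wall separates $a'$ from $b'$. So we have a square. Since $\mu$ is 1--Lipschitz, $d(a,x)\le d(x,x')$ and $d(a',x')\le d(a,x')\le d(x,x')$, and similarly for $b$ and $b'$. The last claim is immediate from the formulas.
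\end{proof}

\subsection{Asymptotic cones}

Let $M$ be an asymptotic cone of $Y$. By (M4), a median copy of $\{0,1\}^3$ in $M$ would span a product of three nontrivial intervals, contrary to \eqref{eq:rank}. Therefore \emph{no three walls of $M$ cross pairwise}.

If $(a,b,b',a')$ is a nondegenerate square in $M$, then we call $I(a,b')$ a \emph{rectangle}. By (M4) and \eqref{eq:rank}, neither $I(a,b)$ nor $I(a,a')$ contains a nondegenerate square, so both are arcs. A rectangle is thus a convex subset of $M$ isometric to a box with the $\ell^1$ metric, and we use the resulting coordinates on it.

\begin{lemma}\label{lem:lift}
Each rectangle $R\subseteq M$ is the ultralimit of Euclidean rectangles $Q_n\subseteq(Y,d_2)$. Moreover, $(R,d_2)$ is the Euclidean product of its sides.
\end{lemma}

\begin{proof}
Represent the corners $a,b,b',a'$ of $R$ by sequences of vertices. By Lemma~\ref{lem:square}, we can replace these by squares $(a_n,b_n,b'_n,a'_n)$ of vertices with the same limits. Using (M4), let $Q_n\subseteq I(a_n,b_n')$ be the product of the CAT(0) geodesics $[a_n,b_n]$ and $[a_n,a_n']$. Their limits are $d_2$--geodesics that join the ends of the arcs $I(a,b)$ and $I(a,a')$ inside those arcs, so they are equal to them. The coordinates in (M4) commute with ultralimits, and the lemma follows.
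\end{proof}

\begin{lemma}\label{lem:height}
If $x,y,z\in M$ and $x\notin I(y,z)$, then there is a continuous function $u\colon M\to\R$ with $u(x)>0=u(y)=u(z)$, such that the sets $\{u\le t\}$ and $\{u>t\}$ are all convex.
\end{lemma}

\begin{proof}
Represent the points by vertices $x_n,y_n,z_n$. Let $k_n=d(x_n,\mu(x_n,y_n,z_n))$, so that $\lim_\omega k_n/\lambda_n>0$. Exactly $k_n$ hyperplanes of $Y$ separate $x_n$ from $\{y_n,z_n\}$, and any two of them cross or are nested. By Dilworth's theorem, at least $k_n/\dim Y$ of their halfspaces containing $x_n$ form a chain. For a vertex $v$, let $u_n(v)$ be the number of members of the chain that contain $v$. The function $u_n$ is 1--Lipschitz, and it sends medians to middle values. The same is then true of $u=\lim_\omega u_n/\lambda_n$, which has the required properties.
\end{proof}

\section{Planes in asymptotic cones}\label{sec:planes}

Throughout this section, $M$ is an asymptotic cone of $Y$, the map $\varphi\colon\R^2\to M$ is a bilipschitz embedding, and $P=\varphi(\R^2)$. We give conditions under which $P$ is a flat.

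\begin{definition}[Flaps, rectangular maps]
A \emph{flap} for a line $\ell\subseteq\R^2$ is a continuous map $\Phi\colon\ell\times[0,1]\to M$ such that $\Phi(y,0)=\varphi(y)$ and $\Phi(y,t)\notin P$ for all $y\in\ell$ and $t>0$.

A continuous injection $\R^2\to M$ is \emph{rectangular} if it sends the corners of every box to a square.
\end{definition}

\begin{proposition}\label{prop:core}
If every axial line has a flap, then $\varphi$ is rectangular.
\end{proposition}

\subsection{Projecting to a rectangle}

The next lemma says that the complement of a rectangle casts a one-dimensional shadow on it.

\begin{lemma}\label{lem:gate}
Let $R\subseteq M$ be a rectangle, with gate map $\pi$.
\begin{enumerate}
\item If $I(y,z)$ is disjoint from $R$, then $\pi(y)$ and $\pi(z)$ have a coordinate in common.
\item If $K\subseteq M\ssm R$ is compact, then $\pi(K)$ lies in a finite union of axial segments.
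\item Let $\psi\colon\Delta\to M$ be a continuous map of a closed disc, and let $z\in R\ssm\pi\psi(\partial\Delta)$. If the loop $\pi\psi|_{\partial\Delta}$ is not null-homotopic in $R\ssm\{z\}$, then $z\in\psi(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $\pi(y)$ and $\pi(z)$ are opposite corners of a nondegenerate square in $R$, so they are separated by two crossing walls. By (M3), each of these separates $\{y,\pi(y)\}$ from $\{z,\pi(z)\}$. Hence both cross any wall that separates $I(y,z)$ from $R$, and we have three pairwise crossing walls.

(2) Let $x\in K$, and let $B$ be the ball about $x$ of radius $d(x,R)/4$. Intervals between points of $B$ miss $R$. By (1), any two points of $\pi(B)$ share a coordinate, so $\pi(B)$ lies in one axial segment. Finitely many such balls cover $K$.

(3) The point $z$ is interior to $R$, and the loop has nonzero winding number about every point of some neighbourhood $U$ of $z$. Hence $U\subseteq\pi\psi(\Delta)$. The set $\psi(\Delta)\ssm R$ is a countable union of compact sets, so its projection has zero area, by (2). Almost every point of $U$ therefore lies in $\pi(\psi(\Delta)\cap R)=\psi(\Delta)\cap R$. This set is closed, so it contains $z$.
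\end{proof}

\begin{lemma}\label{lem:straight}
Suppose that every axial line has a flap. If a rectangle $R$ is contained in $P$, then the preimage under $\varphi$ of each side of $R$ is an axial segment.
\end{lemma}

\begin{proof}
Let $\pi$ be the gate map to $R$, and let $\theta=\varphi^{-1}|_R$. By invariance of domain, $\Omega=\theta(\operatorname{int}R)$ is open in $\R^2$. Fix $x\in\Omega$, and let $J\subseteq\Omega$ be an axial segment centred at $x$. We first show that $\varphi$ maps a neighbourhood of $x$ in $J$ into the union of the two axial segments of $R$ through $\varphi(x)$.

Let $\Phi$ be a flap for the line containing $J$, and put $\Psi=\theta\pi\Phi$, so that $\Psi(y,0)=y$ for $y\in J$. Choose $h>0$ so small that the compact set $\Psi(\partial J\times[0,h])$ misses $x$. It then misses all $y\in J$ close to $x$. Suppose that such a point $y$ also lies outside $\Psi(J\times\{h\})$.

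Restricting $\Psi$ to the boundary of $J\times[0,h]$ gives a loop that visits a small disc about $y$ just once, running along $J$. Its winding numbers about the two halves of that disc differ by one. So it has nonzero winding number about some $y'\in\Omega\ssm J$, and the corresponding loop in $R$ is not null-homotopic in $R\ssm\{\varphi(y')\}$. Lemma~\ref{lem:gate}(3) gives $\varphi(y')\in\Phi(J\times[0,h])$. This is impossible, because that set meets $P$ only in $\varphi(J)$.

Thus $\varphi(y)\in\pi\Phi(J\times\{h\})$ for all $y\in J$ near $x$. By Lemma~\ref{lem:gate}(2), this set lies in finitely many axial segments. Close to $\varphi(x)$ only the segments through $\varphi(x)$ matter, which proves our claim.

Applying the claim in both directions, we see that $\varphi$ maps a small axial cross at $x$ into the axial cross at $\varphi(x)$. Being continuous and injective, it maps the four arms onto initial segments of four different arms. A homeomorphism between open subsets of the plane preserves or reverses the cyclic order of the arms, so opposite arms correspond to opposite arms. As $x$ was arbitrary, $\theta$ maps each axial segment in $\operatorname{int}R$ to an arc that is locally an axial segment, and hence is an axial segment. By continuity, the same holds for the sides of $R$.
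\end{proof}

\subsection{Straightening the plane}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $o$ be a corner of a box, and let $o_1$ and $o_2$ be its horizontal and vertical neighbours. Suppose for a contradiction that $\varphi(o)\notin I(\varphi(o_1),\varphi(o_2))$. Let $u$ be the function provided by Lemma~\ref{lem:height}, and for $0<t<u(\varphi(o))$ set
\[
Z_t=\{u\le t\}\cap\overline{\{u>t\}}.
\]
These sets are closed and convex. They are pairwise disjoint, because $u=t$ on $Z_t$.

\medskip\noindent\textbf{Step 1. Each $Z_t$ is an $\R$--tree.}
If not, then by (M5) it contains a rectangle $R$. Take $y,z\in\{u>t\}$ close to opposite corners of $R$. Their gates in $R$ differ in both coordinates, but $I(y,z)\subseteq\{u>t\}$ is disjoint from $R$. This contradicts Lemma~\ref{lem:gate}(1).

\medskip\noindent\textbf{Step 2. There are $p_t,r_t\in\R^2$, differing in both coordinates, with $I(\varphi(p_t),\varphi(r_t))\subseteq Z_t\cap P$.}
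The closed set $\varphi^{-1}(Z_t)$ contains the frontier of $\{u\varphi>t\}$ and misses $o,o_1,o_2$. It therefore separates $o$ from each $o_i$, and by (T) so does some component $K_i$ of it.

A proper subset of a line does not separate the plane. So if each $K_i$ lay in an axial line, then $K_1$ would be a whole vertical line and $K_2$ a whole horizontal line. They would be distinct components that meet, which is absurd. Hence one of the $K_i$ contains points $p_t,r_t$ that differ in both coordinates. Its image is a connected subset of the tree $Z_t$, so it contains $I(\varphi(p_t),\varphi(r_t))$.

\medskip\noindent\textbf{Step 3. Two nearby levels give a rectangle in $P$.}
The pairs $(p_t,r_t)$ form an uncountable subset of $\R^4$, so one of them, say $(p_s,r_s)$, is a limit of others. Given a small $\eps>0$, choose $t\ne s$ with $(p_t,r_t)$ within $\eps$ of $(p_s,r_s)$. Below, the constants in $O(\eps)$ depend only on the bilipschitz constant of $\varphi$.

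Lemma~\ref{lem:square} provides a square $(a,b,b',a')$ with
\[
I(a,b)\subseteq Z_s\cap P\qquad\text{and}\qquad I(a',b')\subseteq Z_t\cap P,
\]
where $a,a'$ are within $O(\eps)$ of $\varphi(p_s)$ and $b,b'$ are within $O(\eps)$ of $\varphi(r_s)$. We have $a\ne a'$ because $Z_s\cap Z_t=\varnothing$, and $a\ne b$ because $\eps$ is small. So the square spans a rectangle $R$, whose bottom $I(a,b)$ and top $I(a',b')$ lie in $P$.

Join $a$ to $a'$ and $b$ to $b'$ by the $\varphi$--images of straight segments, which have diameter $O(\eps)$. Together with the top and bottom of $R$, these paths form a loop in $P$, and it extends to a map of a disc into $P$. The gate map to $R$ fixes the top and bottom, and it sends the two short paths to within $O(\eps)$ of the left and right sides. The projected loop therefore winds once about each interior point of a rectangle $R'$ obtained by trimming $O(\eps)$ from the left and right ends of $R$. By Lemma~\ref{lem:gate}(3), and since $P$ is closed, $R'\subseteq P$.

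\medskip
By Lemma~\ref{lem:straight}, the preimages of the two bottom corners of $R'$ share a coordinate. They lie within $O(\eps)$ of $p_s$ and $r_s$, respectively. Letting $\eps\to0$, we find that $p_s$ and $r_s$ share a coordinate, contrary to Step~2.
\end{proof}

\subsection{From convex lines to flats}

\begin{lemma}\label{lem:rectangular}
A rectangular map $\chi\colon\R^2\to M$ sends axial lines to convex sets. It sends each box onto a rectangle, taking axial segments to axial segments.
\end{lemma}

\begin{proof}
Let $\ell$ and $\ell'$ be distinct parallel axial lines, and let $w$ be a wall separating $\chi(x)$ from $\chi(x')$, where $x\in\ell$ is directly opposite $x'\in\ell'$. Apply (M2) to the boxes between $\ell$ and $\ell'$. It shows that $w$ separates $\chi(\ell)$ from $\chi(\ell')$, and that every wall cutting $\chi(\ell)$ also cuts $\chi(\ell')$. All such walls therefore cross $w$, so no two of them cross each other. They are exactly the walls that cut the convex hull of $\chi(\ell)$. By (M2) and (M5), this hull is an $\R$--tree and $\chi(\ell)$ is convex.

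In particular, $\chi$ maps each axial segment onto the interval between the images of its endpoints. Given a box, let $R$ be the rectangle spanned by the images of its corners. The top and bottom of the box map onto those of $R$. The ends of a vertical segment crossing the box map to points that form a square with the left corners of $R$, so its image is a vertical segment crossing $R$. These segments fill $R$. Horizontal segments are treated in the same way.
\end{proof}

\begin{lemma}\label{lem:flat}
If $\varphi$ sends every vertical line to a convex set, then $P$ is a flat of $(M,d_2)$, and each bounded subset of $P$ lies in a rectangle.
\end{lemma}

\begin{proof}
Each $L_x=\varphi(\{x\}\times\R)$ is closed and convex, and hence is isometric to $\R$. Let $\pi_x$ be its gate map. The Hausdorff distance between $L_x$ and $L_{x'}$ is $O(|x-x'|)$.

We claim that all the $L_x$ are cut by the same walls. Otherwise some wall cuts a line $L_x$ into two rays, and has a halfspace $H$ that misses some $L_{x'}$. By (M3), the set $\pi_x(L_{x'})$ also misses $H$. For $z\in L_x$ we have $d(z,L_{x'})\ge d(z,\pi_x(L_{x'}))$, which is unbounded along the ray $L_x\cap H$. This is a contradiction.

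Now consider the side of a given wall on which $\pi_x(z)$ lies. If the wall cuts the lines, then this side depends only on $z$, by (M3). If it does not, then the side depends only on $x$. Since walls separate points, it follows that $\pi_x\pi_{x'}=\pi_x$. So $\pi_x\colon L_0\to L_x$ is a bijection, and
\[
\chi(x,y)=\pi_x(\varphi(0,y))
\]
defines a bijection $\R^2\to P$. The same dichotomy shows that $\chi$ sends corners of boxes to squares. It is Lipschitz in $y$ by (M3), and in $x$ because $d(\chi(x,y),\chi(x',y))=d(\chi(x,y),L_{x'})$. Thus $\chi$ is rectangular.

By Lemmas~\ref{lem:rectangular} and~\ref{lem:lift}, the sets $\chi([-k,k]^2)$ are rectangles, and in the metric $d_2$ they are Euclidean, with compatible product structures. Hence $(P,d_2)$ is a Euclidean product of two open intervals. It is complete, so it is a flat, and each bounded subset lies in one of these rectangles.
\end{proof}

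\section{Flats in right-angled Artin groups}\label{sec:raags}

Here we verify the hypothesis of Lemma~\ref{lem:flat} for the planes that arise from Theorem~\ref{thm:main}.

Let $\Gamma$ be triangle-free, and let $F\subseteq X_\Gamma$ be a 2--flat. By invariance of domain, $F$ contains every open 2--cell that it meets, and the 1--skeleton is nowhere dense in $F$. So $F$ is a subcomplex isomorphic to the unit square tiling of $\R^2$. A \emph{chart} for $F$ is such an isomorphism $\iota\colon\R^2\to F$, and the \emph{grid lines} of $F$ are the lines in its 1--skeleton.

\begin{definition}[Branching]
The flat $F$ is \emph{branching} if the inclusion of each grid line $\ell$ extends to a Lipschitz map $\ell\times[0,\infty)\to X_\Gamma$, with constant 1 for the $\ell^1$ metric, that sends each $(y,t)$ to a point at distance $t$ from $F$. A chart for a 2--flat is \emph{good} if each of its vertical grid lines is a grid line of some branching flat.
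\end{definition}

\begin{lemma}\label{lem:raag}
If no component of $\Gamma$ is a star, then every 2--flat $F\subseteq X_\Gamma$ has a good chart.
\end{lemma}

\begin{proof}
Translate $F$ to contain the identity, and choose a chart. Let $A$ and $B$ be the sets of labels of the horizontal and vertical edges. Write $\lk(A)$ for the set of vertices adjacent to all of $A$, and similarly for $B$. Opposite edges of a 2--cell have the same label, and each column of $F$ meets each row. Hence $A\subseteq\lk(B)$ and $B\subseteq\lk(A)$.

As $\Gamma$ is triangle-free, neither $\lk(B)$ nor $B$ contains an edge. The subgroup that they generate therefore spans a convex product of trees $T\times T'\subseteq X_\Gamma$, in which $F$ is a product $\alpha\times\beta$ of geodesics. If $|\lk(B)|\ge2$, then $T$ is regular of valence at least four. A ray $\rho$ then leaves $\alpha$ at each vertex, and $\rho\times\beta$ is a half-plane as in the definition. By symmetry, $F$ is branching whenever both links have at least two elements.

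Otherwise, after exchanging the axes if necessary, $\lk(A)=B=\{b\}$. If $b$ had only one neighbour $a$, then $A=\{a\}$, and the edge $ab$ would be a component of $\Gamma$. So $b$ has at least two neighbours. Its component is not a star, so one of them, say $c$, also has at least two neighbours. Each vertical grid line $g\langle b\rangle$ of $F$ lies in the flat $g\langle c,b\rangle$, which is branching by the previous paragraph.
\end{proof}

Fix $q$. Let $\mathcal F$ be the set of maps $f\iota\colon\R^2\to Y$, where $\Gamma$ and $f$ are as in Theorem~\ref{thm:main} and $\iota$ is a good chart for a 2--flat of $X_\Gamma$. The proof above shows that charts are isometric embeddings for the $\ell^1$ metrics, so the members of $\mathcal F$ are $q$--quasiisometric embeddings. Note that $\mathcal F$ is invariant under precomposition with integer translations.

\begin{proposition}\label{prop:cone}
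Let $g_n\in\mathcal F$ and $\lambda_n\to\infty$. Let $M=\lim_\omega(Y,d/\lambda_n,g_n(0))$, and define $\varphi\colon\R^2\to M$ by $\varphi(z)=\lim_\omega g_n(\lambda_nz)$. Then $\varphi(\R^2)$ is a flat of $(M,d_2)$, and each of its bounded subsets lies in a rectangle.
\end{proposition}

\begin{proof}
The map $\varphi$ is bilipschitz. Write $g_n=f_n\iota_n$, and fix $x\in\R$. Choose charts $\iota_n'$ for branching flats such that $\iota'_n(0,y)=\iota_n(\lfloor\lambda_nx\rfloor,y)$ for all $y$. Then $\varphi'(z)=\lim_\omega f_n\iota_n'(\lambda_nz)$ is a bilipschitz embedding of $\R^2$ in $M$, and $\varphi'(0,y)=\varphi(x,y)$.

Any axial line $\ell$ is a limit of rescaled grid lines. The half-planes along those grid lines give a Lipschitz map $\ell\times[0,\infty)\to M$ that extends $\varphi'|_\ell$ and sends $(y,t)$ to a point at distance at least $t/q$ from $\varphi'(\R^2)$. So $\ell$ has a flap with respect to $\varphi'$. By Proposition~\ref{prop:core} and Lemma~\ref{lem:rectangular}, the set $\varphi(\{x\}\times\R)=\varphi'(\{0\}\times\R)$ is convex. Now apply Lemma~\ref{lem:flat}.
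\end{proof}

\section{Returning from the cone}\label{sec:return}

In this section, distances and convexity in $Y$ and its ultralimits refer to $d_2$. Let $B_n$ be the set of points of $\Z^2$ of norm at most $n$. We first show that a sublinear bound on the distance to a convex set improves to a uniform one.

\begin{lemma}\label{lem:improve}
There exists $N=N(q,Y)>0$ such that the following holds. Let $g\in\mathcal F$, let $C\subseteq Y$ be closed and convex, and write $\delta(x)=d_2(g(x),C)$. If $\delta\le\frac n{4N}$ on $B_n$, then $\delta<N$ on $B_{n/2}$.
\end{lemma}

\begin{proof}
We claim that there exists $N$ such that, for all $g$ and $C$, whenever $x\in\Z^2$ has $\delta(x)\ge N$ there is some $x'\in\Z^2$ with
\[
|x'-x|\le N\delta(x)\qquad\text{and}\qquad\delta(x')\ge2\delta(x).
\]
Suppose not. After translating, for each $k$ we get $g_k$ and $C_k$ such that $\lambda_k=\delta_k(0)\ge k$ and $\delta_k<2\lambda_k$ on $B_{k\lambda_k}$. Proposition~\ref{prop:cone} gives a flat $P=\varphi(\R^2)$ in the corresponding cone. The distance to the closed convex set $\lim_\omega C_k$ is at most 2 on $P$, and is 1 at $\varphi(0)$. By (S), the cone contains $P\times[0,1]$, contrary to \eqref{eq:rank}. This proves the claim.

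Now suppose that $\delta\le\frac n{4N}$ on $B_n$, but $\delta(x_0)\ge N$ for some $x_0\in B_{n/2}$. Iterating the claim gives points $x_0,x_1,\dots$ along which $\delta$ at least doubles at each step. If $x_k\in B_n$, then
\[
|x_{k+1}-x_0|\,\le\,N\big(\delta(x_0)+\dots+\delta(x_k)\big)\,\le\,2N\delta(x_k)\,\le\,\frac n2,
\]
so $x_{k+1}\in B_n$. Thus the whole sequence lies in $B_n$, where $\delta$ is bounded. This is a contradiction.
\end{proof}

We also recall that a quasiisometric embedding $\Z^2\to\R^2$ has coarsely dense image, with a constant depending only on its own constants. Indeed, suppose that a sequence of uniform quasiisometric embeddings had images at distance $\lambda_n\to\infty$ from points $z_n$. Rescaling by $\lambda_n$, based at nearest image points, would give a bilipschitz embedding $\R^2\to\R^2$ that is not onto. But the image of such a map is both closed and open.

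\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:raag}, the flat $F$ has a good chart $\iota$. Let $g=f\iota$, and apply Proposition~\ref{prop:cone} with $g_n=g$ and $\lambda_n=n$. The image under $\varphi$ of the closed unit ball lies in a rectangle. By Lemma~\ref{lem:lift}, this rectangle is the limit of Euclidean rectangles $Q_n\subseteq Y$, so
\[
\lim\nolimits_\omega\ \frac1n\max_{x\in B_n}d_2(g(x),Q_n)=0.
\]
Lemma~\ref{lem:improve} now shows that $g(B_{n/2})$ lies in the $N$--neighbourhood of $Q_n$ for $\omega$--almost all $n$.

Consider the unrescaled ultralimit $\hat Y=\lim_\omega(Y,d_2,g(0))$. It is a complete CAT(0) space that contains $Y$ as a closed convex subset. The set $Q=\lim_\omega Q_n\subseteq\hat Y$ is isometric to a closed convex subset of the Euclidean plane, and $g(\Z^2)$ lies in its $N$--neighbourhood.

Composing $g$ with the closest-point projection to $Q$ gives a quasiisometric embedding $\Z^2\to Q\subseteq\R^2$, whose constants depend only on $q$ and $Y$. Its image is therefore $N'$--dense in $\R^2$ for some $N'=N'(q,Y)$. A coarsely dense convex subset of $\R^2$ is all of $\R^2$. Hence $Q$ is a 2--flat of $\hat Y$, at Hausdorff distance at most $N+N'$ from $g(\Z^2)\subseteq Y$.

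Finally, (S) applied to $Q$ and $Y$ provides a 2--flat $E\subseteq Y$ at Hausdorff distance at most $N+N'$ from $Q$. Since $g(\Z^2)$ is $2q$--dense in $f(F)$, the Hausdorff distance between $f(F)$ and $E$ is at most $D=2(N+N'+q)$.
\end{proof}

\end{document}
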